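\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\theenumii}{\alph{enumii}}
\newcommand{\spP}{\mathbf{\#P}}
\newcommand{\spETH}{\mathbf{\#ETH}}
\newcommand{\spSH}{\mathbf{\#SH}}
\newcommand{\SAT}{\#\mathrm{3SAT}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\GL}{\mathrm{GL}_2(\Fp)}
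\newcommand{\PGL}{\mathrm{PGL}_2(\Fp)}
\newcommand{\PSL}{\mathrm{PSL}_2(\Fp)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Near-Linear Dichotomies for Ising Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The trivariate Ising polynomial $Z(G;x,y,z)$ is the partition function of a
two-spin system with constant energies and external field. Kotek classified the
rational evaluations of its bivariate specialization, using a reduction which
enlarges the input by a factor $\log^6 n$. He asked for an exponential lower
bound for the trivariate polynomial and for a dichotomy on bipartite planar
graphs.

We classify all complex algebraic evaluations of the trivariate polynomial.
Outside an explicit tractable set, $\SAT$ with $m$ clauses reduces in polynomial
time to the evaluation on bipartite graphs of maximum degree three and large
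girth with $O(m\log m)$ vertices. Counting modulo suitable fixed primes needs
only $O(m)$ vertices. On planar graphs two further lines of points are
tractable, and every other point is $\spP$-hard on induced subgraphs of the
square lattice. The reductions are unconditional. If $\SAT$ needs time
$2^{m^{1-o(1)}}$, then the hard evaluations need time $2^{N^{1-o(1)}}$ on
$N$-vertex graphs and $2^{N^{1/2-o(1)}}$ on the lattice, and both exponents are
optimal.
\end{abstract}

\maketitle

\section{Introduction}

Give each vertex of a graph $G$ a spin $0$ or $1$. Let a vertex of spin $1$ have
weight $y$, and let an edge have weight $x$ if both of its ends have spin $1$,
weight $z$ if both have spin $0$, and weight $1$ otherwise. The partition
function of this system is the trivariate Ising polynomial $Z(G;x,y,z)$, whose
approximability was studied by L.~A.~Goldberg, M.~Jerrum and M.~Paterson
\cite{GJP}. Setting $x=z$ gives the bivariate Ising polynomial of D.~Andr\'en
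and K.~Markstr\"om \cite{AM}.

T.~Kotek \cite{Kotek} proved a dichotomy for the bivariate polynomial at
rational points $(\gamma,\delta)$. The evaluation is easy if
$\gamma\in\{-1,0,1\}$ or $\delta=0$. Otherwise it is $\spP$-hard on simple
graphs, and under the counting Exponential Time Hypothesis $\spETH$ of
\cite{DHMTW} it needs time exponential in $n/\log^6n$. He also proved that the
trivariate polynomial is $\spP$-hard on bipartite planar graphs at all rational
points outside a union of surfaces. He left open the exponential-time complexity
of the trivariate polynomial, and a full classification on bipartite planar
graphs.

Much is now known about $\spP$-hardness. There are dichotomies with complex
weights for Boolean constraint problems \cite{CLX}, for their symmetric planar
version \cite{GW}, for spin systems on regular multigraphs \cite{CK}, and for
cubic bipartite Holant problems \cite{YinLiu}. C.~Liu and B.~Meng \cite{LM}
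classify planar spin systems with any number of spins and nonnegative weights,
also on bipartite inputs.

For running times, what matters is the size of the instances that a reduction
produces. R.~Curticapean's block interpolation \cite{Cur} keeps the size linear
at the cost of $2^{\eta n}$ queries, for any fixed $\eta>0$. It led to
dichotomies under $\spETH$ for Boolean constraint problems \cite{BDR}, in
particular to that of Y.~Liu \cite{Liu} for complex weights and bounded degree.
On planar graphs this many queries are of no use, since the problems can be
solved in time $2^{O(\sqrt N)}$. The closest planar result is due to Y.~Liu and
S.~Chen \cite{LC}. For counting vertex covers or matchings of cubic planar
graphs, they use gadgets of logarithmic size to exclude time
$2^{o(\sqrt{N/\log N})}$ under $\spETH$, and they exclude $2^{o(\sqrt N)}$ under
the randomized Exponential Time Hypothesis.

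J.~Brunner et al.\ \cite{SH} report that $\spETH$ has been refuted by algorithms
found in 2026. We do not use those algorithms, but their existence would make
every statement conditional on $\spETH$ vacuous. We therefore state our theorems
as unconditional reductions. For lower bounds we use the weaker hypothesis
$\spSH$ of \cite{SH}, in the following form: for no $\eta>0$ can $\SAT$ with $m$
clauses be solved in time $O(2^{m^{1-\eta}})$.

Let $\cT$ be the set of points $(\gamma,\delta,\epsilon)$ such that
\[
 \delta=0,\quad\text{or}\quad \gamma\epsilon=1,\quad\text{or}\quad
 \gamma=\epsilon=0,\quad\text{or}\quad
 \bigl(\gamma\epsilon=-1\text{ and }\gamma^4=\delta^4=1\bigr).
\]
Let $\cM$ be the set of points with $\gamma=\epsilon$ and $\delta=\pm1$. Let
$\cC_g$ be the class of simple bipartite graphs of maximum degree at most $3$
and girth at least $g$. We write $\#\varphi$ for the number of satisfying
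assignments of a formula $\varphi$.

\begin{thm}[Dichotomy for the trivariate Ising polynomial]\label{th:A}
Let $\gamma,\delta,\epsilon$ be complex algebraic numbers and let $g\ge3$.
\begin{enumerate}
\item If $(\gamma,\delta,\epsilon)\in\cT$, then $Z(G;\gamma,\delta,\epsilon)$ is
computable in polynomial time.
\item Otherwise it is $\spP$-hard on $\cC_g$. Moreover, for 3CNF formulas
$\varphi$ with $m$ clauses:
\begin{enumerate}
\item Given $\varphi$ and an integer $2\le b\le m$, one can compute $\#\varphi$
in time $b^{O(m/b)}m^{O(1)}$ from evaluations on graphs in $\cC_g$ with
$O(m\log b)$ vertices. For $b=m$ this is a polynomial-time reduction with
$O(m\log m)$ vertices.
\item For infinitely many primes $p$, one can compute $\#\varphi\bmod p$ in
polynomial time from one evaluation on a graph in $\cC_g$ with $O(m)$ vertices.
\end{enumerate}
\end{enumerate}
\end{thm}

Implied constants may depend on the point, on $g$ and on $p$. For rational
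points with $\gamma=\epsilon$, the set $\cT$ is Kotek's list. So
Theorem~\ref{th:A} contains his dichotomy and lowers the loss from $\log^6$ to
$\log$. Taking $b$ constant shows that a $2^{o(N)}$ algorithm at any hard point
gives a $2^{o(m)}$ algorithm for $\SAT$, which answers his question on
exponential time in the form in which it was asked.

Let $\cL_g$ consist of the graphs in $\cC_g$ which are induced subgraphs of the
square lattice $\Z^2$. The next theorem settles the question on bipartite planar
graphs.

\begin{thm}[Dichotomy on the square lattice]\label{th:B}
Let $\gamma,\delta,\epsilon$ be complex algebraic numbers and let $g\ge3$.
\begin{enumerate}
\item If $(\gamma,\delta,\epsilon)\in\cT\cup\cM$, then
$Z(G;\gamma,\delta,\epsilon)$ is computable in polynomial time on planar graphs.
\item Otherwise it is $\spP$-hard on $\cL_g$. Moreover, for CNF formulas
$\varphi$ with $n$ variables and $m$ clauses:
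\begin{enumerate}
\item One can compute $\#\varphi$ in polynomial time from evaluations on graphs
in $\cL_g$ with $O(nm\log(nm))$ vertices.
\item For infinitely many primes $p$, one can compute $\#\varphi\bmod p$ in
polynomial time from one evaluation on a graph in $\cL_g$ with $O(nm)$ vertices.
\end{enumerate}
\end{enumerate}
\end{thm}

Define the \emph{exponent} of a problem as the infimum of all $a>0$ such that it
has a deterministic algorithm with running time $2^{O(N^a)}$. Here $N$ is the
number of vertices or of clauses. Let $e_0$ be the exponent of $\SAT$, so that
$\spSH$ says $e_0=1$.

\begin{thm}[Exponents of the hard evaluations]\label{th:C}
At every algebraic point outside $\cT$, the exponent of the evaluation on
$\cC_g$ is exactly $e_0$. At every algebraic point outside $\cT\cup\cM$, the
exponent on $\cL_g$ lies between $e_0/2$ and $1/2$. Under $\spSH$ the two
exponents are $1$ and $1/2$.
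\end{thm}

The sets $\cT$ and $\cM$ are the ones that \cite{CLX,GW,CK} lead one to expect,
and the algorithms for them are known. What is new is hardness on $\cC_g$ and
$\cL_g$ at every remaining point, together with the size bounds. In particular,
we obtain at every planar-hard point the logarithmic loss which \cite{LC}
obtains for two particular problems. (Their graphs are regular and ours are
not.)

Our method is to design gadgets modulo a prime. There a long path acts as an
equality and a long cycle cancels the external field. These are exact versions
of interpolation arguments of M.~Dyer and C.~Greenhill \cite{DG}; see also
\cite{GCD}. Finite order was used to invert gadgets in \cite{CKW}, and it is a
common tool in modular counting \cite{GHLX}. We show that gadgets realize every
invertible $2\times2$ matrix modulo $p$. We then return to characteristic zero,
where the ping-pong argument of J.~Tits \cite{Tits} gives exponentially many
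different gadgets of linear size. Interpolation with such gadgets follows
\cite{Vad,Cur,LC}.

\section{Preliminaries}

\subsection{Definition of the Ising polynomial}
Fix a point $(\gamma,\delta,\epsilon)$. Index rows and columns by the spins
$0,1$ and put
\[
 A=\mat{\epsilon}{1}{1}{\gamma},\qquad D=\mat100\delta,\qquad
 \one=\begin{pmatrix}1\\1\end{pmatrix}.
\]
For a multigraph $G=(V,E)$ we write
\[
 Z(G)=Z(G;\gamma,\delta,\epsilon)=
 \sum_{\sigma:V\to\{0,1\}}\ \prod_{v\in V}\delta^{\sigma_v}
 \prod_{uv\in E}A_{\sigma_u\sigma_v},
\]
where $0^0=1$. Unary functions of a spin are written as vectors and binary
functions as matrices. The entrywise product is denoted by $\circ$.

We compute in a fixed number field $K=\Q(\theta)\subseteq\mathbb C$ containing
$\gamma,\delta,\epsilon$, where $\theta$ is an algebraic integer. Reductions are
Turing reductions. We assume that every variable of a formula occurs in a clause
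and that no clause contains a variable together with its negation.

\subsection{The tractable points}

\begin{prop}\label{prop:easy}
$Z(G)$ is computable in polynomial time at the points of $\cT$. On planar graphs
the same holds at the points of $\cM$.
\end{prop}

\begin{proof}
If $\delta=0$ then $Z(G)=\epsilon^{|E|}$. If $\gamma\epsilon=1$ then
$A_{jk}=\epsilon\gamma^{j+k}$, so
$Z(G)=\epsilon^{|E|}\prod_v(1+\delta\gamma^{\deg v})$. If $\gamma=\epsilon=0$,
only proper $2$-colourings contribute, and each component has at most two. If
$\gamma\epsilon=-1$ then $A_{jk}=\epsilon^{1-j-k}(-1)^{jk}$. When also
$\gamma^4=\delta^4=1$, this gives
$Z(G)=\epsilon^{|E|}\sum_\sigma i^{l(\sigma)}(-1)^{q(\sigma)}$ with an integer
linear form $l$ and an integer quadratic form $q$. Such sums are computable in
polynomial time \cite{CLX}.

At a point of $\cM\setminus\cT$ we have $A_{jk}=\alpha+\beta(-1)^{j+k}$, where
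$\alpha=(\gamma+1)/2$ and $\beta=(\gamma-1)/2$ are nonzero. Expanding the
product over the edges gives
$Z(G)=2^{|V|}\sum_F\alpha^{|E|-|F|}\beta^{|F|}$. Here $F$ ranges over the edge
sets with all degrees even if $\delta=1$, and with all degrees odd if
$\delta=-1$. Linear algebra over $\mathbb F_2$ finds one such set $F_0$ or shows
that there is none. The others are the symmetric differences of $F_0$ with the
even sets. So it remains to evaluate the generating function of the even
subgraphs with edge weights $(\beta/\alpha)^{\pm1}$. On planar graphs this takes
polynomial time by the Pfaffian method \cite{Fisher}.
\end{proof}

\subsection{Reduction modulo a prime}
Call a prime $p$ \emph{admissible} if the minimal polynomial of $\theta$ has a
root modulo $p$. There are infinitely many admissible primes. For each of them
fix a root. This defines a ring homomorphism $\Z_{(p)}[\theta]\to\Fp$, which we
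call reduction modulo $p$. By \emph{almost all $p$} we mean all but finitely
many admissible primes. Each nonzero element of $K$ has a well-defined nonzero
reduction for almost all $p$.

We use Dickson's classification in the following form; see
\cite[\S2]{Serre}.

\begin{prop}\label{prop:dickson}
Let $p\ge5$. A subgroup of $\PGL$ contains $\PSL$, or leaves invariant a set of
one or two points of $\mathbb P^1(\overline{\Fp})$, or is isomorphic to $A_4$,
$S_4$ or $A_5$.
\end{prop}

\section{Near-Linear Reductions}\label{se:red}

Throughout this section $(\gamma,\delta,\epsilon)\notin\cT$, so $A$ and $D$ are
invertible. We speak of \emph{Case~I} if the point is not in $\cM$, and of
\emph{Case~II} if it is.

\subsection{Gadgets modulo a prime}

\begin{defn}
A \emph{gadget} is a properly $2$-coloured multigraph with a list of distinct
vertices, its \emph{terminals}. Its \emph{signature} is the function of the
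terminal spins obtained from the formula for $Z$ by summing over the other spins
and omitting the factors $\delta^{\sigma_v}$ of the terminals. A gadget is
\emph{planar} if it can be drawn in a disc with the terminals in order on the
boundary. A two-terminal gadget is \emph{even} if its terminals have the same
colour, and \emph{odd} otherwise. A gadget \emph{realizes} $f$ modulo $p$ if its
signature reduces to $cf$ with $c\in\Fp^*$.
\end{defn}

A path of length $j\ge1$ has the invertible symmetric signature
$\Pi_j=(AD)^jD^{-1}$. Let $P=|\GL|$. This number is even, and $P\ge g$ for
almost all $p$. For almost all $p$ we have $(AD)^P\equiv I$, and hence
\begin{equation}\label{eq:paths}
 \Pi_j\equiv D^{-1}\ \text{ if }P\mid j,\qquad
 \Pi_j\equiv A\ \text{ if }j\equiv1\ (\mathrm{mod}\ P).
\end{equation}
Call a path whose length is divisible by $P$ a \emph{wire}. By
\eqref{eq:paths}, contracting a wire with a non-terminal end to a single vertex
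does not change a signature modulo $p$. Neither does replacing an edge by a path
of length $\equiv1\pmod P$. A cycle of length $P$ through a terminal realizes
the diagonal $(1,\delta^{-1})$ of $D^{-1}$. We call it a \emph{cancelling
cycle}, since attaching it to a vertex removes the weight of that vertex.

\begin{lem}\label{lem:rules}
For almost all $p$, the functions realized by planar gadgets include $\one$,
$(1,\delta^{-1})$, the odd matrix $A$ and the even matrix $D^{-1}$. They are
closed under:
\begin{enumerate}
\item entrywise products of two vectors or of two odd matrices, and
multiplication of a matrix on either side by $\diag(u)$ for a realized vector
$u$;
\item products of a matrix and a vector, and products of two matrices, where the
parities add;
\item inverses of invertible odd matrices, and entrywise inverses of vectors and
odd matrices without zero entries.
\end{enumerate}
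\end{lem}

\begin{proof}
For (i), identify terminals. For (ii), join the gadgets in series and attach a
cancelling cycle at the joint. For (iii), use $B^{-1}=B^{P-1}$, where $P-1$ is
odd, and $a^{-1}=a^{p-2}$ for $a\in\Fp^*$.
\end{proof}

Call a gadget \emph{tidy} if it belongs to $\cC_g$ and its terminals have the
same colour, degree at most $1$, and pairwise distance at least $g$.

\begin{lem}\label{lem:tidy}
For almost all $p$, every gadget whose terminals have the same colour has the
same signature modulo $p$ as some tidy gadget. Planarity can be preserved.
\end{lem}

\begin{proof}
Replace each vertex $v$ of degree $d$ by vertices $v_0,\dots,v_d$, and join
consecutive ones by wires of length $P$. Attach the $j$-th edge at $v$ to $v_j$.
If $v$ is a terminal, let $v_0$ be the new terminal. In the planar case, number
the edges in their cyclic order around $v$, starting from the boundary if $v$ is
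a terminal. Finally replace each original edge by a path of length $P+1$. The
result is tidy, and \eqref{eq:paths} shows that the signature is unchanged
modulo $p$.
\end{proof}

\subsection{Realizing all matrices}
Call a function with values in $K$ \emph{available} if planar gadgets realize it
for almost all $p$. The \emph{ratio} of a nonzero vector $(u_0,u_1)$ is
$u_1/u_0\in K\cup\{\infty\}$. Let $\Lambda$ be the set of ratios of available
vectors and let $\Lambda^*=\Lambda\cap K^*$. By Lemma~\ref{lem:rules},
$\Lambda^*$ is a group containing $\delta$, and $\Lambda$ is closed under the
M\"obius map of every invertible available matrix.

\begin{lem}\label{lem:break}
In Case~I, $\Lambda^*$ contains an element which is not a root of unity.
\end{lem}

\begin{proof}
Suppose not. Since $K$ has finitely many roots of unity, $\Lambda$ is finite,
and its elements other than $0$ and $\infty$ have modulus $1$.

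If $\gamma\epsilon=0$, then exactly one of $\gamma,\epsilon$ is zero. The
entrywise $(p-1)$-th power of $A$ then reduces to a matrix with three entries
$1$ and one diagonal entry $0$. Applying it to $\one$ gives $2\in\Lambda^*$, a
contradiction.

So $t=\gamma\epsilon\notin\{0,1\}$. The adjugate
$A'=\left(\begin{smallmatrix}\gamma&-1\\-1&\epsilon\end{smallmatrix}\right)$ and
the entrywise inverse $A''$ of $A$ are available and odd. Hence so are
\[
 J=A\circ A'=\mat{t}{-1}{-1}{t},\qquad
 R=A''\circ A'=\mat{\gamma/\epsilon}{-1}{-1}{\epsilon/\gamma}.
\]
We have $R\one=(\gamma-\epsilon)(1/\epsilon,-1/\gamma)$. Therefore
\begin{equation}\label{eq:alt}
 \gamma=\epsilon\quad\text{or}\quad-\epsilon/\gamma\in\Lambda^*,
\end{equation}
and in either case $|\gamma|=|\epsilon|$. We distinguish three possibilities.

\emph{Suppose $\Lambda^*\subseteq\{\pm1\}$.} Then $\delta=\pm1$. As the point is
not in $\cM$, we have $\gamma\ne\epsilon$, and \eqref{eq:alt} gives
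$\epsilon=-\gamma$. The ratio $(1+\gamma)/(1-\gamma)$ of $A\one$ lies in
$\{0,\infty,1,-1\}$. Since $\gamma\neq0$, this forces $\gamma=\pm1$. So the
point is in $\cT$, a contradiction.

\emph{Suppose $t=-1$.} Then $|\epsilon|=1$. For $r\in\Lambda^*$ put
$\rho=r/\epsilon$. The matrix $A$ sends the ratio $r$ to
$\epsilon^{-1}(1-\rho)/(1+\rho)$. As $|\rho|=1$, this is $0$, $\infty$ or of
modulus $1$ only if $\rho^4=1$. Taking $r=1$ and $r=\delta$ gives
$\epsilon^4=\delta^4=1$. Again the point is in $\cT$.

\emph{Suppose $t\ne-1$ and some $\omega\in\Lambda^*$ differs from $\pm1$.} Now
$J$ is invertible. In the coordinate $w(r)=(1-r)/(1+r)$, its M\"obius map is
multiplication by $\kappa=(t+1)/(t-1)$, and $\kappa\notin\{0,1,-1\}$. The set
$w(\Lambda)$ is finite and lies in $i\mathbb R\cup\{\infty,1,-1\}$, where
$1=w(0)$. It contains the nonzero imaginary number $w(\omega)$. So $\kappa$ is a
root of unity, and it is not real. Then $\kappa w(\omega)$ is not imaginary, so
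it equals $\pm1$. It follows that $w(\omega)=\pm i$ and $\kappa=\pm i$, whence
$t=\pm i$. The orbit of $w(\omega)$ now contains $1$, so $0\in\Lambda$. Applying
$A$ to the ratio $0$ gives $1/\epsilon\in\Lambda^*$, and so
$\epsilon\in\Lambda^*$. But $A$ sends the ratio $\epsilon$ to
$(1+t)/(2\epsilon)$, which has modulus $1/\sqrt2$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:all}
In Case~I, for almost all $p$, every $F\in\GL$ is realized by an even planar
gadget.
\end{prop}

\begin{proof}
Take $\lambda\in\Lambda^*$ which is not a root of unity. For almost all $p$ its
reduction has order greater than $5$. Let $\Gamma\le\PGL$ be generated by $A$
and $\diag(1,\lambda)$. It is not isomorphic to $A_4$, $S_4$ or $A_5$. An
invariant set of one or two points is fixed pointwise by $\diag(1,\lambda^2)$,
so it is contained in $\{0,\infty\}$. But $A$ sends $0$ to $1/\epsilon$ and
$\infty$ to $\gamma$. It fixes neither point, and it exchanges them only if
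$\gamma\equiv\epsilon\equiv0$, which fails for almost all $p$. By
Proposition~\ref{prop:dickson}, $\Gamma$ contains $\PSL$.

The ratios realized modulo $p$ include $1$ and are closed under both generators
of the finite group $\Gamma$. Since $\Gamma$ is transitive on
$\mathbb P^1(\Fp)$, all ratios are realized. By Lemma~\ref{lem:rules}, even
planar gadgets therefore realize every word in $A$ and invertible diagonal
matrices in which $A$ occurs an even number of times. All words together give
$\PGL$, so the even words give a subgroup of index at most $2$. This subgroup
contains the perfect group $\PSL$, and it contains a diagonal matrix of
nonsquare determinant. So it is $\PGL$.
\end{proof}

In Case~II, flipping all spins changes a signature by at most a sign. We break
this symmetry by the standard device of a ghost spin. Call a function
\emph{flip-invariant} if it is unchanged when all its arguments are flipped.

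\begin{prop}\label{prop:ghost}
In Case~II, for almost all $p$ and every $F\in\GL$, the function
\[
 (a,o,a',o')\longmapsto F_{a\oplus o,\,a'\oplus o'}\cdot[o=o']
\]
is realized by a gadget with four terminals of the same colour.
\end{prop}

\begin{proof}
Here $\gamma=\epsilon\notin\{0,\pm1,\pm i\}$. Join two terminals to a middle
vertex by $k$ parallel edges each, and attach a cancelling cycle to the middle
vertex. This even gadget realizes
\[
 B=\mat\tau11\tau,\qquad \tau=\frac{\gamma^{2k}+1}{2\gamma^k}.
\]
For $k=1$ we have $\tau\notin\{0,\pm1\}$, and $\tau=\pm i$ only if
$\gamma=i(\pm1\pm\sqrt2)$. In that event $k=2$ gives a real $\tau$ with
$|\tau|>1$. So we can fix $k$ with $\tau\notin\{0,\pm1,\pm i\}$. Then the point
$(\tau,1/\tau,\tau)$ is not in $\cT\cup\cM$.

By Proposition~\ref{prop:all}, some gadget with terminals $a,a'$ realizes $F$ at
that point. Add a terminal $o$ adjacent to all non-terminal vertices, and attach
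a cancelling cycle to each of these vertices. Replace the old edges and the
edges at $o$ by copies of the gadget for $B$. The resulting graph is bipartite,
with all old vertices and $o$ in one colour class. At
$(\gamma,\delta,\epsilon)$, its signature modulo $p$ is flip-invariant. When $o$
has spin $0$, each old non-terminal vertex receives the weight
$(\tau,1)=\tau\cdot(1,1/\tau)$, so the signature is a nonzero multiple of $F$.
Hence the gadget realizes $F_{a\oplus o,a'\oplus o}$. Finally, join $o$ to a new
terminal $o'$ by a wire and attach a cancelling cycle to $o'$. This contributes
$D^{-2}=I$.
\end{proof}

\subsection{Many small gadgets}
We now treat the two cases together. A \emph{port} is one terminal in Case~I,
and an ordered pair $(a,o)$ of terminals in Case~II. Let $\cV$ be the space of
$K$-valued functions of the spins of a port, restricted in Case~II to the
flip-invariant ones. In both cases $\cV\cong K^2$; in Case~II we regard its
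elements as functions of $a\oplus o$.

\begin{defn}
A \emph{step} is a tidy gadget whose terminals form an \emph{outer} and an
\emph{inner} port. In Case~II its signature over $K$ must be flip-invariant.
Its \emph{transfer matrix} is the linear map $\cV\to\cV$ which multiplies a
function on the inner port by the signature and by the weights
$\delta^{\sigma_v}$ of the inner terminals, and then sums over their spins.

A \emph{cap} is obtained from a nonempty sequence of steps by identifying the
inner port of each step with the outer port of the next. Its terminals are the
outer port of the first step.
\end{defn}

A cap is a tidy gadget. If its steps have transfer matrices $X_1,\dots,X_k$,
then its signature is $X_1\cdots X_k\one\in\cV$. Call a finite family of steps
\emph{complete for $p$} if every matrix of $\GL$ is proportional to the
reduction of one of their transfer matrices, with a nonzero factor.

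\begin{lem}\label{lem:complete}
For almost all $p$ there is a complete family. In Case~I its steps can be chosen
planar.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:tidy} to the gadgets of Propositions~\ref{prop:all}
and~\ref{prop:ghost}. In Case~II, flipping all spins multiplies the signature
over $K$ by $\delta^j=\pm1$, where $j$ is the number of non-terminal vertices.
The sign is $+$, because the reduction is nonzero and flip-invariant and $p$ is
odd. In both cases the gadget for $F$ has a transfer matrix which reduces to a
nonzero multiple of $FD$. In Case~II this uses
$\delta^{a'+o'}=\delta^{a'\oplus o'}$.
\end{proof}

\begin{lem}\label{lem:pingpong}
Fix a family which is complete for a sufficiently large $p$. For every $b\ge2$
one can construct, in time $b^{O(1)}$, $b+1$ caps with pairwise linearly
independent signatures, each consisting of $O(\log b)$ steps of the family.
\end{lem}

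\begin{proof}
Let $\lambda$ generate $\Fp^*$. Choose steps whose transfer matrices $X$ and $Y$
reduce to nonzero multiples of $\diag(1,\lambda)$ and
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The following hold
over $K$, because each says that some polynomial in the entries is nonzero, and
this is true modulo $p$:
\begin{itemize}
\item $X$ and $Y$ are invertible, and $X$ has distinct eigenvalues;
\item $\one$ is not an eigenvector of $X$;
\item with $X'=YXY^{-1}$, the matrix $XX'-X'X$ is invertible.
\end{itemize}
In particular, $X$ and $X'$ have no common eigenvector.

The eigenvalues of $X$ lie in an extension $K'$ of $K$ of degree at most $2$. If
their quotient were a root of unity of order $j$, then $X^j$ would be scalar and
$p-1$ would divide $j$. But $j$ is bounded in terms of $[K:\Q]$, so this is
impossible for large $p$. By Kronecker's theorem, the two eigenvalues have
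different absolute values at some place of $K'$.

On the projective line over the completion at this place, $X$ has an attracting
fixed point $\alpha$ and a repelling fixed point $\beta$. Its powers converge to
$\alpha$ uniformly on compact sets avoiding $\beta$. By the properties above,
$Y\alpha\notin\{\alpha,\beta\}$ and $\one\ne\beta$. Choose a compact
neighbourhood $U_0$ of $\alpha$ such that $U_0$ and $U_1=YU_0$ are disjoint and
avoid $\beta$. Choose $j\ge1$ such that $X^j$ maps
$U=U_0\cup U_1\cup\{\one\}$ into $U_0$. Put $X_0=X^j$ and $X_1=YX^j$. Then $X_i$
is injective and maps $U$ into $U_i$. So the point
$X_{i_1}\cdots X_{i_k}\one$ determines $i_1$, and by induction it determines the
whole word $i_1\cdots i_k$ among words of length $k$. Take
$k=\lceil\log_2(b+1)\rceil$. The choices of $X$, $Y$ and $j$ do not depend on
$b$.
\end{proof}

\subsection{Interpolation}
A \emph{labelled graph} is a loopless multigraph $H$ of maximum degree at most
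$3$ in which each edge $e=(u,v)$ is oriented and carries a $2\times2$ matrix
$F^e$ over $K$. In Case~II the matrices must be flip-invariant, so that they
belong to $\cV$. Put
\[
 \val(H)=\sum_\sigma\prod_v\delta^{\sigma_v}\prod_{e=(u,v)}F^e_{\sigma_u\sigma_v}.
\]
If each edge of $H$ is replaced by a tidy two-terminal gadget, the resulting
graph $G$ is in $\cC_g$. Indeed, the vertices of $H$ all get the same colour,
and a cycle either stays in one gadget or crosses some gadget from one terminal
to the other. Moreover, $Z(G)$ is the value of $H$ with the signatures of the
gadgets as labels.

Fix a large $p$ and a complete family. We define a \emph{template}, which is a
tidy two-terminal gadget built from a bounded number of caps. In Case~II the
template is a single cap. In Case~I, choose $r\ge1$ and $\ell>1$ with
$\ell\equiv1\pmod P$. Take a path of length $2r+2\ell$, whose ends are the
terminals, and attach three caps at distances $r$, $r+\ell$ and $r+2\ell$ from
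the first end. If the caps have signatures $u_1,u_2,u_3$, then the template has
signature
\[
 \Phi(u_1,u_2,u_3)=\Pi_r\,D\diag(u_1)\,\Pi_\ell\,D\diag(u_2)\,
 \Pi_\ell\,D\diag(u_3)\,\Pi_r .
\]
In Case~II we put $\Phi(u)=u$.

\begin{lem}\label{lem:dense}
A polynomial in the entries of a matrix which vanishes on the image of $\Phi$
vanishes at every permitted label.
\end{lem}

\begin{proof}
This is trivial in Case~II. In Case~I, the map $\Phi$ is polynomial and $K$ is
infinite, so we may let the $u_i$ range over $\mathbb C^2$. As $\Pi_r$ and $D$
are invertible, it suffices to show that the matrices
$\diag(u)\,C(d)\diag(u')$, with $C(d)=\Pi_\ell\diag(1,d)\Pi_\ell$, are Zariski
dense.

Write
$\Pi_\ell=\left(\begin{smallmatrix}a_0&a_1\\a_1&a_2\end{smallmatrix}\right)$.
Since $\Pi_\ell\equiv A$, we have $a_1\ne0$ and $(a_0,a_2)\ne(0,0)$. The entries
$a_0^2+da_1^2$, $a_1(a_0+da_2)$ and $a_1^2+da_2^2$ of $C(d)$ are therefore
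nonzero polynomials in $d$. For a matrix $C$ without zero entries put
$\chi(C)=\det C/(C_{01}C_{10})$. Two such matrices with the same value of $\chi$
differ by scalings of rows and columns. The rational function
\[
 \chi(C(d))=\frac{d\,(\det\Pi_\ell)^2}{a_1^2(a_0+da_2)^2}
\]
is not constant, so it takes all but finitely many values. Hence we obtain all
matrices without zero entries whose $\chi$ avoids a finite set, and these are
dense.
\end{proof}

\begin{prop}\label{prop:interp}
Fix a finite set $\cF$ of labels. Given a labelled graph $H$ with $e$ edges and
labels in $\cF$, and given $2\le b\le e$, one can compute $\val(H)$ in time
$b^{O(e/b)}e^{O(1)}$ from evaluations of $Z$. Each queried graph is obtained
from $H$ by replacing the edges by templates whose caps have $O(\log b)$ steps.
In Case~I, any fixed $\ell$ and any $r=O(\log b)$ may be used.
\end{prop}

\begin{proof}
Let $S$ be the set of the $b+1$ signatures from Lemma~\ref{lem:pingpong}, and
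let $c\in\{1,3\}$ be the number of caps in a template. We claim that for
$F\in\cF$ and $j\le b$ there are coefficients $k_{\bar u}\in K$ with
\begin{equation}\label{eq:tensor}
 F^{\otimes j}=\sum_{\bar u\in S^c}k_{\bar u}\,\Phi(\bar u)^{\otimes j}.
\end{equation}
This is a linear system with one equation for each monomial of degree $j$ in the
four entries of a matrix. If it has no solution, then some homogeneous
polynomial $Q$ of degree $j$ vanishes on $\Phi(S^c)$ but not at $F$. The
polynomial $Q(\Phi(\bar u))$ is homogeneous of degree $j$ in each argument
$u_i\in K^2$. A binary form of degree at most $b$ which vanishes on $S$ is zero.
Applying this to one argument at a time shows that $Q(\Phi(\bar u))$ is
identically zero, contrary to Lemma~\ref{lem:dense}. This proves the claim. The
system has polynomially many equations, unknowns and bits in $b$, so it can be
solved in time $b^{O(1)}$.

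Partition the edges of $H$ into at most $e/b+|\cF|$ blocks, each consisting of
at most $b$ edges with the same label. The value of $H$ is linear in the tensor
product of the labels of each block. Substituting \eqref{eq:tensor} in every
block expresses $\val(H)$ as a known linear combination of at most
$(b+1)^{c(e/b+|\cF|)}$ values $Z(G)$, with $G$ as described.
\end{proof}

\subsection{Encoding formulas}
A \emph{network} consists of Boolean variables, some of which are terminals, and
of constraints, which are functions applied to tuples of variables. It computes
the product of the constraints, summed over the non-terminal variables. It is
\emph{planar} if its incidence graph can be drawn in a disc with the terminals
in order on the boundary. It is \emph{basic} if its only constraints are
$\NAND=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and the unary
functions $(1,-1)$ and $(1,-2)$. The next lemma is standard; the crossover is
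the one in \cite{McColl}.

\begin{lem}\label{lem:basic}
Every function $f:\{0,1\}^k\to\{0,1\}$ is computed, up to a nonzero rational
factor, by a planar basic network.
\end{lem}

\begin{proof}
We have $\sum_v(-1)^v\prod_i\NAND(v,a_i)=\bigvee_i a_i$. The product of
$\NAND(a,a')$ and $a\vee a'$ forces $a'=\neg a$. So every clause is computed by
a planar basic network. Next,
\[
 (-1)^{a+v}\sum_{v'}(-2)^{v'}\NAND(v',a)\NAND(v',v)=-(-1)^{av},
\]
and $\sum_v(-1)^{v(a_1+a_2+a_3)}=2\,[a_1\oplus a_2\oplus a_3=0]$. This gives the
ternary parity constraint. Place terminals $a_1,a_2,a_1',a_2'$ in cyclic order
around a variable $v$, and impose even parity on $(a_1,a_2,v)$, $(a_2,a_1',v)$
and $(a_2',a_1,v)$. This planar network computes $[a_1=a_1'][a_2=a_2']$, so it
is a crossover. Now write $f$ in conjunctive normal form and draw its incidence
graph in a disc. Replace each crossing by a crossover, using new variables for
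the new pieces of the edges.
\end{proof}

A network with unary and binary constraints can be \emph{split} into a graph of
maximum degree $3$ with matrices on its edges. Replace a variable with $d$
occurrences by a path with an even number, at least $d+1$, of vertices, and put
$I$ on its edges. Give each occurrence its own vertex of the path, other than
the first. A binary constraint becomes an edge. A unary constraint $u$ becomes a
pendant edge carrying $\diag(u)$. The first vertex of the path of a terminal is
the new terminal, and it has degree $1$. Splitting does not change the function
computed. It preserves planarity if the occurrences are taken in cyclic order.

\begin{lem}\label{lem:encode}
There is a finite set $\cF$ of nonzero labels, invertible in Case~I, with the
following property. From a 3CNF formula $\varphi$ with $m$ clauses one can
compute in polynomial time a labelled graph $H$ with labels in $\cF$ and with
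between $m$ and $O(m)$ edges, and a number $\kappa$, such that
$\val(H)=\kappa\cdot\#\varphi$. The number $\kappa$ is a product of numbers from
a fixed finite subset of $\Q^*$.
\end{lem}

\begin{proof}
Replace each clause by its basic network. In Case~I, split the result. Then
cancel the weight $\delta^{\sigma_v}$ of each vertex $v$ by multiplying the
label of one edge at $v$ by $D^{-1}$ on the side of $v$.

In Case~II, let
$B=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The identity
\[
 \diag(1,\tfrac52)\,B\,\diag(1,-\tfrac14)\,B\,\diag(1,\tfrac52)
 =\tfrac{15}4\,\NAND
\]
lets us replace each $\NAND$ by copies of $B$ and unary constraints. Add one
ghost variable $o$, and replace each unary constraint $u(v)$ by the binary
constraint $u(v\oplus o)$. All constraints are now flip-invariant, and the value
has doubled. Split this network. The vertex weights cancel, since
$\delta=\pm1$ and each variable has become an even number of vertices with equal
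spins.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
Part (i) is in Proposition~\ref{prop:easy}. For (ii)(a), apply
Proposition~\ref{prop:interp}, with $r=1$ and $\ell=P+1$ in Case~I, to the graph
$H$ of Lemma~\ref{lem:encode}. The queried graphs are in $\cC_g$ and have
$O(m\log b)$ vertices. Taking $b=m$ proves $\spP$-hardness.

For (ii)(b), note that for almost all $p$ the finitely many possible factors of
$\kappa$ have nonzero reductions. The labels in $\cF$ also have nonzero
reductions, and in Case~I these are invertible. Fix such a $p$ and a complete
family for it. In Case~I each label is realized by a step. In Case~II each label
is realized by a cap with one step, because every nonzero vector over $\Fp$ has
the form $F\one$ with $F\in\GL$. Replace the edges of $H$ by these finitely many
gadgets. The resulting graph $G\in\cC_g$ has $O(m)$ vertices, and
$Z(G)\equiv c\kappa\cdot\#\varphi$ for a known $c\in\Fp^*$. \qed

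\section{Induced Subgraphs of the Square Lattice}\label{se:lattice}

In this section $(\gamma,\delta,\epsilon)\notin\cT\cup\cM$, so we are in Case~I.
We lay out the constructions of Section~\ref{se:red} in $\Z^2$.

\subsection{Definitions}

\begin{defn}
A \emph{strip} of length $L$ and width $w$ is a step which is an induced
subgraph of $\Z^2$ inside $[0,L]\times[-w,w]$, has terminals $(0,0)$ and
$(L,0)$, and in the columns $0,1,L-1,L$ contains exactly the points on the
horizontal axis.
\end{defn}

Strips placed end to end form an induced subgraph. We use the standard fact that
a plane graph of maximum degree at most $3$ has an \emph{orthogonal drawing}
with the same embedding: the vertices are lattice points and the edges are
internally disjoint lattice paths \cite{Tam}. If the graph is drawn in a disc
with terminals of degree $1$ on the boundary, then after refining the lattice
the terminals can be routed, in their cyclic order, to prescribed midpoints of
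the sides of a surrounding square. We apply this only to finitely many fixed
graphs, for which one square suffices.

\subsection{Lemmas and proof of Theorem \ref{th:B}}

\begin{lem}\label{lem:strips}
For almost all $p$ there are $L$, $w$ and a complete family consisting of strips
of length $L$ and width $w$.
\end{lem}

\begin{proof}
Take the planar steps of Lemma~\ref{lem:complete}. Their terminals have degree
exactly $1$, since their signatures are invertible. Draw all of them
orthogonally in the same square, with the terminals at the midpoints of the left
and right sides and nothing else on the boundary. Scale by the even factor
$s=2P+10$ and take all lattice points on the drawing. They induce a subdivision
of the step, in which all the original vertices have even coordinate sum. We
modify it so that every original edge becomes a path of length
$\equiv1\pmod P$. By \eqref{eq:paths}, the signature modulo $p$ is then that of
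the original step.

First we move each vertex $v$ whose colour differs from that of the terminals to
a point with odd coordinate sum. If $v$ has degree $1$, delete its point and let
the neighbouring point represent $v$. If $v$ has degree $2$, let a neighbouring
point represent $v$. If $v$ has degree $3$, choose coordinates in which
$v=(0,0)$ and its paths leave to the left, to the right and upwards. Delete
$(0,1)$, add $(1,1)$ and $(1,2)$, and let $(1,0)$ represent $v$. Isolated
vertices can stay where they are. The graph is still an induced subdivision of
the step, and every original edge is now a path of odd length.

Each of these paths uses a scaled unit segment of its own. Choose coordinates in
which the segment runs from $(0,0)$ to $(s,0)$. A \emph{detour} at $j$ deletes
$(j+1,0)$ and adds $(j,1)$, $(j+1,1)$ and $(j+2,1)$. It lengthens the path by
$2$. We can make up to $P/2$ detours, at $j=6,10,14,\dots$, and they all lie
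between the columns $6$ and $s-6$. So they are not adjacent to each other or to
any other part of the drawing. A suitable number of detours makes the length
$\equiv1\pmod P$. Subdivision preserves the degree bound and does not decrease
the girth or the distance between the terminals. So the result is a strip.
\end{proof}

\begin{lem}\label{lem:grid}
There is a finite set $\cF$ of invertible labels with the following property.
From a CNF formula $\varphi$ with $n$ variables and $m$ clauses one can compute
in polynomial time a labelled graph $H$ with labels in $\cF$, which is a
subgraph of $\Z^2$ with $O(nm)$ edges, and a number $\kappa$ as in
Lemma~\ref{lem:encode}, such that $\val(H)=\kappa\cdot\#\varphi$.
\end{lem}

\begin{proof}
Form an $n\times m$ array of square cells. Put a Boolean variable on each side
of each cell, shared between neighbouring cells. In cell $(i,j)$ impose the
following relation.
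\begin{itemize}
\item The left and right variables are equal. Their common value represents the
$i$-th variable of $\varphi$.
\item The bottom variable is $1$ exactly if the top variable is $1$ or this
value of the $i$-th variable satisfies the $j$-th clause.
\item The top variable is $0$ if $i=1$, and the bottom variable is $1$ if $i=n$.
\end{itemize}
The solutions of this system correspond bijectively to the satisfying
assignments of $\varphi$, and only finitely many relations occur. For each
relation, take a planar basic network from Lemma~\ref{lem:basic} and split it.
Draw these finitely many graphs orthogonally in squares of the same size, with
the four terminals at the midpoints of the sides. On each lattice path
representing an edge, give one unit edge the original label and give the others
the label $I$. Put the squares together. A shared terminal has degree $2$, so
the maximum degree is at most $3$. Finally cancel the vertex weights with
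$D^{-1}$, as in Lemma~\ref{lem:encode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Part (i) is in Proposition~\ref{prop:easy}. For (ii), let $H$ be the graph of
Lemma~\ref{lem:grid} and let $e$ be its number of edges. Fix a large admissible
$p$ and the complete family of strips from Lemma~\ref{lem:strips}.

(a) We apply Proposition~\ref{prop:interp} with this family and $b=e$. Each cap
is a row of strips of width $w$ and total length at most $h=O(\log e)$. Fix
$\ell\equiv1\pmod P$ with $\ell\geq 2w+2$, and put $r=h+w+2$. Scale $H$ by
$s=2r+2\ell$, and lay the path of each template along its edge. Let the caps
point upwards from horizontal edges and to the right from vertical edges.

Consider the square $[0,s]^2$. The three caps on its bottom side lie in
$[h+2,s-h-2]\times[0,h]$, and those on its left side lie in
$[0,h]\times[h+2,s-h-2]$. The axes of different caps on the same side are at
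least $2w+2$ apart. So no two caps touch. By the definition of a strip, a cap
touches the scaled copy of $H$ only at its terminal. Hence every queried graph
is an induced subgraph of $\Z^2$, and it belongs to $\cL_g$. It has
$O(e\log e)=O(nm\log(nm))$ vertices, and the reduction takes polynomial time.
This also proves $\spP$-hardness.

(b) For almost all $p$, the factors of $\kappa$ have nonzero reductions and
every label in $\cF$ is realized by a strip. Extend each strip at both ends by
straight wires of one fixed length, at least $w+2$. This does not change the
signature modulo $p$. Scale $H$ by the common length of the extended strips, and
replace each edge by the strip for its label. The straight ends keep different
strips apart. We obtain $G\in\cL_g$ with $O(nm)$ vertices and
$Z(G)\equiv c\kappa\cdot\#\varphi$ for a known $c\in\Fp^*$.
\end{proof}

\section{Exponents of the Hard Evaluations}

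Here we prove Theorem~\ref{th:C}. We need a converse to Theorem~\ref{th:A}.

\begin{lem}\label{lem:converse}
For a graph $G$ of maximum degree at most $3$ with $N$ vertices, the polynomial
$Z(G;x,y,z)$ can be computed in polynomial time from the numbers $\#\varphi$ for
3CNF formulas $\varphi$ with $O(N)$ clauses.
\end{lem}

\begin{proof}
The coefficient of $x^iy^jz^k$ counts the spin assignments with $i$ edges of
type $11$, $j$ vertices of spin $1$, and $k$ edges of type $00$. The sum of
$O(N)$ bits is computed by a binary tree of adders with $O(N)$ gates in total.
So a circuit with $O(N)$ gates recognizes these assignments. Introducing a
variable for each gate gives a 3CNF formula with $O(N)$ clauses and the same
number of solutions. There are $O(N^3)$ coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
By Lemma~\ref{lem:converse}, the exponent on $\cC_g$ is at most $e_0$.
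Conversely, by Theorem~\ref{th:A}(ii)(a) with $b=m$, an algorithm with running
time $2^{O(N^a)}$ on $\cC_g$ solves $\SAT$ in time $2^{O((m\log m)^a)}$. So the
exponent is at least $e_0$.

A 3CNF formula has $n\le3m$ variables. By Theorem~\ref{th:B}(ii)(a), an
algorithm with running time $2^{O(N^a)}$ on $\cL_g$ solves $\SAT$ in time
$2^{O((m^2\log m)^a)}$. So the exponent on $\cL_g$ is at least $e_0/2$. Finally,
an $N$-vertex planar graph has a separator of size $O(\sqrt N)$ which leaves
parts of at most $2N/3$ vertices, and it can be found in polynomial time
\cite{LT}. Trying all spins on the separator and recursing on the parts computes
$Z(G)$ in time $2^{O(\sqrt N)}$.
\end{proof}

\section{Conclusion and Open Problems}

No algebraic evaluation of the trivariate Ising polynomial is left unclassified,
either on general graphs or on bipartite planar graphs. On $\cC_g$, every hard
evaluation is equivalent to $\SAT$ under polynomial-time reductions which change
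the size by at most a logarithmic factor.

We remove this factor only for counting modulo a fixed prime, or at the price of
$2^{\eta m}$ queries. We do not know whether an exact polynomial-time reduction
of linear size exists. A second question is the exponent on $\cL_g$ if $\spSH$
fails, since Theorem~\ref{th:C} then leaves a gap. A third is whether the
modular construction extends to systems with more than two spins. For these, a
singular interaction matrix need not be tractable, and long paths then no longer
act as wires.

\end{document}
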